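\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\allowdisplaybreaks

\title{\bf Fair Division with Strategic Agents: Maximal Domains for Strategyproofness and Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the classes of valuations for which indivisible goods can be allocated in a strategyproof, Pareto-optimal, and fair manner.
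We consider all classes that contain the binary additive valuations and are closed under renaming, restriction, and disjoint sums.
For deterministic rules, the three properties are compatible if and only if every valuation in the class is matroid-rank.
For randomized rules, they are compatible if and only if the value of every non-redundant bundle equals its size, a condition that admits all binary XOS valuations.
When this condition fails, every fair rule suffers from a manipulation or an inefficiency that is linear in the number of goods.
Requiring resource- or population-monotonicity in addition moves the boundary for randomized rules back to matroid-rank valuations.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Course seats, work shifts, and public housing are routinely allocated without the use of money \citep{BramsTa96,Moulin03}.
A rule for such a task should treat the agents fairly and waste nothing.
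Since it knows only what the agents tell it, the rule should also be \emph{strategyproof}, meaning that no agent gains from a false report.

For general additive valuations these goals conflict, as efficiency and strategyproofness lead to dictatorial rules \citep{Schummer97,Papai01,KlausMi02}.
The picture is very different when marginal values are binary.
\citet{HalpernPrPs20} gave a group-strategyproof and Pareto-optimal rule for \emph{binary additive} valuations that satisfies \emph{envy-freeness up to one good (EF1)}.
\citet{BabaioffEzFe21} and \citet{BarmanVe22} obtained the same guarantees for \emph{matroid-rank} valuations, that is, submodular valuations whose marginals are $0$ or~$1$.
\citet{SuksompongTe23} then allowed the agents to have arbitrary weights.
They proved that, under matroid-rank valuations, a whole family of weighted welfarist rules is group-strategyproof as well as resource-, population-, and weight-monotone.

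It has remained unclear how far this line of results can go.
\citet{BabaioffEzFe21} asked for the largest class of valuations with binary marginals that admits a truthful, efficient, and fair deterministic rule.
They showed that for \emph{binary XOS} valuations, the next class in the usual hierarchy, no truthful rule maximizes the sum of utilities.
\citet{SuksompongTe23} showed that maximum Nash welfare is neither strategyproof nor monotone on that class, and proposed studying other valuation classes and other rules.
These negative results concern particular objectives on particular classes.
They leave room for a different Pareto-optimal rule, a weaker notion of fairness, or a class lying just beyond the matroid-rank valuations.

This leads to the following question: exactly which classes of valuations admit a rule that is strategyproof, Pareto-optimal, and fair?

\subsection{Our Contributions}
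\label{sec:contribution}

We answer this question for all \emph{closed} domains, that is, classes that contain the binary additive valuations and are closed under renaming goods, ignoring goods, and adding valuations over disjoint sets of goods.
The additive, gross substitutes, submodular, XOS, and subadditive valuations form closed domains, as do their binary versions.
So does the class generated by the binary additive valuations and any single further valuation.

Our fairness requirement is very weak.
A rule is \emph{minimally fair} if, whenever two agents approve the same large set of goods and no one else wants anything, each of the two receives some constant fraction of that set.
The following results hold for arbitrary weights, and the first two hold for every fixed number $n\ge 2$ of agents.
\begin{itemize}
\item First, we show that a closed domain admits a deterministic rule that is strategyproof, Pareto-optimal, and minimally fair if and only if all of its valuations are matroid-rank (Theorem~\ref{thm:det}).
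On any other closed domain, every strategyproof and Pareto-optimal rule sometimes leaves one of two identical agents with a bounded number of goods, however many goods they both approve.

\item Second, we show that randomization moves this boundary, and we find its new position.
A closed domain admits a randomized rule that is strategyproof, ex ante Pareto-optimal, and minimally fair if and only if it consists of \emph{cardinality valuations}, under which every non-redundant bundle is worth its size (Corollary~\ref{cor:rand}).
This class contains all binary XOS valuations.
Beyond it, the properties cannot even be approximated: with $m$ goods, every minimally fair rule admits a manipulation or a Pareto improvement of size $\Omega(m)$ (Theorem~\ref{thm:linear}).

\item Third, we show that if resource- or population-monotonicity is also required, then the largest closed domain is the matroid-rank domain, even for randomized rules (Corollary~\ref{cor:mono}).
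\end{itemize}
Thus, the theorems of \citet{SuksompongTe23} cannot be extended to any larger closed domain by any rule.
Our impossibility results do not assume anonymity, neutrality, or non-bossiness, and they allow rules to discard goods.

\subsection{Further Related Work}

Our characterizations are in the spirit of the theorem of \citet{GulSt99} that gross substitutes form a maximal domain for Walrasian equilibrium.
Within the binary additive domain, \citet{BrandlSuTe26} characterized rules axiomatically; we characterize the domains instead.

The closest impossibility results concern additive valuations.
\citet{AmanatidisBiCh17} characterized deterministic strategyproof rules for two agents with unrestricted values.
For values in $\{0\}\cup[1,1+\varepsilon]$, \citet{BabaioffEzFe21} ruled out deterministic strategyproof rules that allocate all desired goods and meet a weak fairness condition; our Lemma~\ref{lem:nonbinary} gives a result of this kind for an arbitrary valuation with a non-binary marginal.
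\citet{Schummer97} proved a dictatorship theorem for two agents with linear preferences over divisible goods.
The last step in our proof of Theorem~\ref{thm:linear} uses the idea, familiar from that setting, that efficiency confines allocations to the boundary of the Edgeworth box.
\citet{BuTa24} gave a randomized rule that is strategyproof, ex ante Pareto-optimal, and EF1 when goods take two values.
For three values, they proved an impossibility in which efficiency and fairness are both imposed ex post.
Theorem~\ref{thm:linear} imposes both ex ante, so neither result implies the other.

The positive half of our second result uses the leximin lottery.
Its group-strategyproofness in dichotomous settings is due to \citet{BogomolnaiaMo04} and, in a more general framework, to \citet{KurokawaPrSh18}.
We adapt their reasoning to weights and cardinality valuations; the main novelty is that no larger closed domain admits any suitable rule.
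Finally, the tension between complementarities and resource-monotonicity goes back to \citet{MoulinTh88}.

\section{Preliminaries}
\label{sec:prelim}

There is a set $N=\{1,\dots,n\}$ of $n\ge 2$ \emph{agents}, and each agent~$i$ has a fixed \emph{weight} $w_i>0$.
Goods come from an infinite universe.
For a finite set of goods~$A$ and a good~$g$, we write $A+g$ for $A\cup\{g\}$ and $A-g$ for $A\setminus\{g\}$.
A \emph{valuation} is a real-valued function $v$ on finite sets of goods such that $v(\emptyset)=0$, $v(A)\le v(B)$ whenever $A\subseteq B$, and, for some finite set $X$, $v(A)=v(A\cap X)$ for all $A$.
We then say that $v$ is \emph{supported on}~$X$.
The \emph{marginals} of $v$ are the numbers $v(A+g)-v(A)$.
A valuation is \emph{matroid-rank} if it is submodular and all of its marginals belong to $\{0,1\}$.
The \emph{binary additive} valuation \emph{approving} a finite set $R$ is $\one_R(A)=|A\cap R|$.

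A bundle $B$ is \emph{non-redundant} for $v$ if $v(B-g)<v(B)$ for every $g\in B$.
By deleting goods one at a time, we see that every bundle contains a non-redundant bundle of the same value.

A \emph{domain} $\D$ is a class of valuations.
An \emph{instance} consists of a finite set of goods $G$ and a \emph{profile} $(v_1,\dots,v_n)$ of valuations in $\D$ supported on~$G$.
An \emph{allocation} is a list of disjoint subsets $A_1,\dots,A_n$ of $G$, which need not cover~$G$.
A \emph{deterministic rule} maps each instance to an allocation, and a \emph{randomized rule} maps each instance to a lottery over allocations.
For lotteries, ``utility'' always means expected utility.

An allocation is \emph{Pareto-optimal} if no other allocation makes some agent better off and no agent worse off.
A lottery is \emph{ex ante Pareto-optimal} if no other lottery does so; in that case, every allocation in its support is Pareto-optimal.
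A rule is \emph{strategyproof} if no agent can raise her utility by reporting another valuation in~$\D$.
It is \emph{group-strategyproof} if no nonempty set of agents can misreport so that all of its members strictly gain.
It is \emph{weight-monotone} if raising an agent's weight never lowers her utility.

\begin{definition}[Minimal fairness]
For a rule $\F$ and a positive integer $k$, consider all instances in which agents $1$ and $2$ have the same valuation $\one_R$ with $|R|=k$, and all other agents have the zero valuation.
Let $\varphi_\F(k)$ be the infimum, over these instances, of the smaller of the utilities of agents $1$ and~$2$.
The rule $\F$ is \emph{minimally fair} if $\liminf_{k\to\infty}\varphi_\F(k)/k>0$.
\end{definition}

For Pareto-optimal rules, minimal fairness follows from each of the standard fairness notions, including EF1, weighted EF1, envy-freeness up to any fixed number of goods, any constant approximation of the maximin share, and ex ante envy-freeness.

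The following result, which we take from prior work, supplies the positive direction for matroid-rank valuations.
Resource- and population-monotonicity are defined in Section~\ref{sec:mono}.

\begin{proposition}[\citep{SuksompongTe23}]
\label{prop:ST}
Under matroid-rank valuations, the maximum weighted Nash welfare rule with lexicographic tie-breaking and non-redundant bundles is deterministic, Pareto-optimal, group-strategyproof, and resource-, population-, and weight-monotone.
\end{proposition}

This rule is minimally fair.
Indeed, when two agents share $k\ge 2$ approved goods, it gives agent~$1$ a number of goods $j$ maximizing the concave function $w_1\log j+w_2\log(k-j)$, so $j$ is within $1$ of $w_1k/(w_1+w_2)$.
The rule is also ex ante Pareto-optimal, because under matroid-rank valuations every Pareto-optimal allocation maximizes the sum of utilities \citep{BenabbouChIg21}.

\subsection{Closed Domains and Cardinality Valuations}

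A \emph{copy} of a valuation is obtained by renaming goods bijectively.
The \emph{restriction} of $v$ to a set $X$ is the valuation $A\mapsto v(A\cap X)$.

\begin{definition}[Closed domain]
A domain $\D$ is \emph{closed} if it contains $\one_{\{g\}}$ for some good~$g$, all copies and restrictions of its members, and the sum of any two members that are supported on disjoint sets.\footnote{The first condition is a normalization as soon as some member of $\D$ has positive value for a single good, since we can rescale the whole domain.}
\end{definition}

In particular, a closed domain contains every binary additive valuation.

\begin{definition}[Cardinality valuation]
A valuation $v$ is a \emph{cardinality valuation} if $v(B)=|B|$ for every non-redundant bundle $B$.
\end{definition}

Equivalently, the agent has a family of acceptable bundles, which includes $\emptyset$ but need not be downward closed, and $v(A)$ is the size of a largest acceptable subset of~$A$.
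In particular, $v(A)\le |A|$ for all $A$.
The cardinality valuations form a closed domain.

Every binary XOS valuation---a maximum of additive functions with all marginals in $\{0,1\}$---is a cardinality valuation.
To see this, let $B$ be non-redundant, and let $h$ be one of the additive functions with $h(B)=v(B)$.
Then $h(g)\ge v(B)-v(B-g)=1$ for each $g\in B$, so $v(B)\ge|B|$, and binary marginals give the reverse inequality.
In contrast, the valuation on three goods with values $0,1,1,2$ for bundles of size $0,1,2,3$ is binary and subadditive, but it is not a cardinality valuation.

\section{Deterministic Strategyproofness}
\label{sec:det}

In this section, we show that deterministic rules cannot go beyond matroid-rank valuations.
A valuation can fail to be matroid-rank in two ways: it can have a marginal outside $\{0,1\}$, or it can have binary marginals without being submodular.
We treat these in turn.

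Fix a closed domain $\D$ and a deterministic rule $\F$ on $\D$ that is strategyproof and Pareto-optimal.
In all profiles below, agents $3,\dots,n$ report the zero valuation, so we list only the reports of agents $1$ and~$2$.
The set of goods stays fixed within each proof.
We say that an agent \emph{can obtain} a bundle $A$ \emph{against} a report $u$ of the other agent if some report of hers gives her a superset of~$A$.
By strategyproofness, this is the case if and only if reporting $\one_A$ gives her a superset of $A$.
By Pareto-optimality, if both reports are binary additive, then every approved good goes to an agent who approves it.

\begin{lemma}
\label{lem:nonbinary}
Suppose that $\D$ contains a valuation $v$ with a marginal outside $\{0,1\}$.
Then there is an integer $s$, depending only on $v$, such that $\varphi_\F(k)\le s$ for all $k$.
\end{lemma}

\begin{proof}
Choose a set $S$ and a good $e$ such that $\rho:=v(S+e)-v(S)\notin\{0,1\}$, with $s:=|S|$ as small as possible.
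The bundle $S+e$ is non-redundant.
Indeed, $\rho>0$, and if $v(S+e-g)=v(S+e)$ for some $g\in S$, then
\[
v(S-g+e)-v(S-g)=\rho+\bigl(v(S)-v(S-g)\bigr)\in\{\rho,\rho+1\},
\]
where we use the minimality of $S$ for the marginal of~$g$.
Neither $\rho$ nor $\rho+1$ is in $\{0,1\}$, which contradicts the minimality of~$S$.

\begin{description}
\item[Claim.]
\emph{Let $g\in T$, let $E$ be disjoint from $T$ with $|E|\ge s$, and let $h\notin T\cup E$.
If an agent can obtain $E+g$ against $\one_T$, then she can obtain $E+g+h$ against $\one_T$.}

Let $A=E+g+h$.
Take a copy of the restriction of $v$ to $S+e$ in which $S$ is mapped into~$E$, and $e$ is mapped to $g$ if $\rho>1$ and to $h$ if $\rho<1$.
Let $u\in\D$ be the sum of this copy and the binary additive valuation approving the remaining goods of~$A$.
Then $A$ is non-redundant for $u$, and
\[
u(A-h)=u(A)-\min\{\rho,1\}>u(A)-\max\{\rho,1\}=u(A-g).
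\]
Since the agent can obtain $A-h$, reporting $u$ gives her a bundle of value at least $u(A-h)$, so this bundle contains~$g$.
No other agent values the goods in $A-g$, so by Pareto-optimality its value is $u(A)$.
As $A$ is non-redundant, the bundle contains $A$.
This proves the claim.
\end{description}

Let the set of goods be the union of disjoint sets $E_1,E_2,W$ with $|E_1|=|E_2|=s$ and $|W|=2k$.
For each $g\in W$, at the profile $(\one_{E_1+g},\one_{E_2+g})$, one of the agents $i\in\{1,2\}$ receives $E_i+g$.
By symmetry, we may assume that this is agent~$1$ for every $g$ in some set $B\subseteq W$ of size~$k$.

Let $R=E_1\cup W$ and $g\in B$.
By repeated use of the claim, agent~$1$ can obtain $R$ against $\one_{E_2+g}$.
Hence agent~$2$ does not receive $g$ at $(\one_R,\one_{E_2+g})$, which means that she cannot obtain $E_2+g$ against $\one_R$.

Now consider the profile $(\one_R,\one_{E_2\cup B})$.
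Agent~$2$ receives $E_2$, and therefore, by the previous paragraph, no good in~$B$.
So agent~$1$ receives all of $B$; that is, she can obtain $B$ against $\one_{E_2\cup B}$.
It follows that agent~$2$ has utility $s$ at $(\one_B,\one_{E_2\cup B})$.
Since she does not gain there by reporting $\one_B$, she receives at most $s$ goods from $B$ at $(\one_B,\one_B)$.
\end{proof}

The second case needs some care, because a rule may take away goods that become redundant when complementary goods arrive.

\begin{lemma}
\label{lem:nonsubmodular}
Suppose that $\D$ contains a valuation $v$ that has binary marginals but is not submodular.
Then $\varphi_\F(k)=0$ for all $k\ge 2$.
\end{lemma}

\begin{proof}
Since $v$ is not submodular, there are a set $S$ and distinct goods $e,e'\notin S$ such that the marginal of $e$ is $0$ on $S$ and $1$ on $S+e'$.
As all marginals are binary, this forces
\begin{equation}
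\label{eq:and}
v(S+e)=v(S+e')=v(S)\quad\text{and}\quad v(S+e+e')=v(S)+1.
\end{equation}
Let $s=|S|$, and let the set of goods $G$ have size $2(k+s)$.
At $(\one_G,\one_G)$, one of the two agents, say agent~$1$, receives a superset of some set $R$ of size $k+s$.
Partition $R$ into a set $S'$ of size $s$ and a set $B$ of size~$k$.
Fix distinct goods $b,c\in B$, and let $T_0=(G\setminus R)+b+c$.

Agent~$1$ receives $R$ at $(\one_R,\one_G)$, so agent~$2$ has utility at most $|G\setminus R|$ there.
By strategyproofness, agent~$2$ receives at most $|G\setminus R|$ goods at $(\one_R,\one_{T_0})$, and by Pareto-optimality these are the goods in $G\setminus R$.
Hence agent~$1$ can obtain $R$ against $\one_{T_0}$.

Let $u\in\D$ be the sum of $\one_{B-b-c}$ and a copy of the restriction of $v$ to $S+e+e'$ in which $S,e,e'$ are mapped to $S',b,c$.
Consider the profile $(u,\one_T)$, where $\{b,c\}\subseteq T\subseteq T_0$.
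If agent~$1$ receives both $b$ and~$c$, then by Pareto-optimality the two utilities are $u(R)$ and $|T|-2$; in this case, call $T$ \emph{losing}.
Otherwise, by \eqref{eq:and}, agent~$1$ has utility at most $u(R-b-c)<u(R)$, and Pareto-optimality gives agent~$2$ utility~$|T|$.

The set $T_0$ is losing, because agent~$1$ can obtain $R$ against it.
Moreover, if $T$ is losing and $h\in T\setminus\{b,c\}$, then $T-h$ is losing as well.
Indeed, otherwise agent~$2$ with valuation $\one_T$ could raise her utility from $|T|-2$ to at least $|T|-1$ by reporting $\one_{T-h}$.
By induction, $\{b,c\}$ is losing.

At $(u,\one_{\{b,c\}})$, agent~$1$ thus has utility $u(R)$, so her bundle contains $B$, although it may omit goods of~$S'$.
Consequently, she receives $B$ at $(\one_B,\one_{\{b,c\}})$, where agent~$2$ has utility~$0$.
By strategyproofness, agent~$2$ receives neither $b$ nor $c$ at $(\one_B,\one_B)$.
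Since $b$ and $c$ were arbitrary, she receives no good of $B$ at that profile.
\end{proof}

Combining the two lemmas with Proposition~\ref{prop:ST} yields our first characterization.

\begin{theorem}
\label{thm:det}
A closed domain $\D$ admits a deterministic rule that is strategyproof, Pareto-optimal, and minimally fair if and only if every valuation in $\D$ is matroid-rank.
If $\D$ contains any other valuation, then there is a constant $s$ such that every deterministic, strategyproof, and Pareto-optimal rule $\F$ on $\D$ has $\varphi_\F(k)\le s$ for all~$k$.
\end{theorem}

We remark that the proofs use only one copy of the offending valuation at a time, and that in every profile considered, at least one of the two agents is binary additive.

\section{Randomized Strategyproofness}
\label{sec:rand}

We now turn to lotteries.
Here, it is not enough to ask that every realized allocation be Pareto-optimal: serial dictatorship in a uniformly random order, with indifferences resolved in favor of later agents, has this property and is strategyproof and minimally fair on every domain.
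We therefore require ex ante Pareto-optimality.

\subsection{The Weighted Leximin Rule}

\begin{definition}[Weighted leximin]
Among the utility vectors $x=(x_1,\dots,x_n)$ achievable by lotteries, the \emph{weighted leximin rule} selects one that maximizes the smallest of the ratios $x_i/w_i$, then the second smallest, and so on.
It returns a lottery with this utility vector in which every bundle is non-redundant for its owner.
\end{definition}

The achievable vectors form a polytope, and discarding redundant goods does not change any utility, so the rule is well-defined.
We use the following standard property.

\begin{lemma}
\label{lem:leximin}
Let $x$ be the vector selected by the weighted leximin rule, and let $y$ be achievable.
If $y_i>x_i$, then there is an agent $j$ with $y_j<x_j$ and $x_j/w_j\le x_i/w_i$.
\end{lemma}

\begin{proof}
Suppose not, and move $x$ slightly toward~$y$.
No ratio that is at most $x_i/w_i$ decreases, the ratio of agent~$i$ increases, and all larger ratios stay above the new value of that ratio.
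The resulting vector is achievable and is preferred to $x$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:leximin}
Under cardinality valuations, the weighted leximin rule is group-strategyproof, ex ante Pareto-optimal, minimally fair, and weight-monotone.
With equal weights, it is also ex ante envy-free.
\end{theorem}

\begin{proof}
Ex ante Pareto-optimality follows from Lemma~\ref{lem:leximin}.
When agents $1$ and $2$ share $k$ approved goods, agent $i$ has utility $w_ik/(w_1+w_2)$, so the rule is minimally fair.

For group-strategyproofness, let $x$ be the truthful outcome, and suppose that a nonempty set $C$ misreports.
Let $y$ and $y'$ be the utility vectors of the new lottery under the reported and the true valuations, respectively.
They agree outside $C$.
Since $y_i$ is the expected size of agent~$i$'s bundle, we have $y'_i\le y_i$ for $i\in C$.
Assume for a contradiction that $y'_i>x_i$ for all $i\in C$, and let $\lambda$ be the minimum of $x_i/w_i$ over all agents with $y'_i>x_i$.
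By Lemma~\ref{lem:leximin}, some agent $\ell$ has $y'_\ell<x_\ell$ and $x_\ell/w_\ell\le\lambda$.
Then $\ell\notin C$, so $y_\ell<x_\ell$ and $y_\ell/w_\ell<\lambda$.

The vector $x'$ that equals $x$ outside $C$ and $0$ on $C$ is achievable under the reported valuations, and $x'_\ell>y_\ell$.
Applying Lemma~\ref{lem:leximin} to the reported profile gives an agent $j$ with $x'_j<y_j$ and $y_j/w_j<\lambda$.
Whether or not $j\in C$, we have $y_j\ge y'_j>x_j$.
Hence $x_j/w_j<\lambda$, contradicting the definition of~$\lambda$.

For weight-monotonicity, let $w'$ arise from $w$ by raising $w_i$, let $x$ and $x'$ be the selected vectors, and suppose that $x'_i<x_i$.
Among the agents $p$ with $x'_p<x_p$, choose one minimizing $x'_p/w'_p$.
By Lemma~\ref{lem:leximin}, some agent $\ell$ has $x_\ell<x'_\ell$ and $x'_\ell/w'_\ell\le x'_p/w'_p$; in particular, $\ell\ne i$.
By the same lemma, some agent $j$ has $x'_j<x_j$ and $x_j/w_j\le x_\ell/w_\ell$.
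Then $x'_j/w'_j<x_j/w_j\le x_\ell/w_\ell<x'_\ell/w'_\ell\le x'_p/w'_p$, contradicting the choice of~$p$.

Finally, suppose that the weights are equal and $\mathbb{E}[v_i(A_j)]>x_i$.
Then $x_j=\mathbb{E}[|A_j|]>x_i$.
Giving $A_j$ to agent~$i$ in place of $A_i$ benefits $i$ and harms only $j$, contrary to Lemma~\ref{lem:leximin}.
\end{proof}

\subsection{Beyond Cardinality Valuations}

We prove the converse in a form that tolerates errors.

\begin{definition}[Slack]
The \emph{slack} of a randomized rule on a set of goods $G$ is the smallest $\eta\in[0,\infty]$ such that, in every instance with goods $G$,
\begin{enumerate}
\item no agent can raise her utility by more than $\eta$ by misreporting; and
\item no lottery that makes every agent weakly better off raises the sum of utilities by more than~$\eta$.
\end{enumerate}
\end{definition}

A strategyproof and ex ante Pareto-optimal rule has slack~$0$.
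For the rest of this section, let $\D$ be a closed domain containing a valuation that is not a cardinality valuation.
We begin by extracting a set of goods that behaves like a single good whose value differs from its size.

\begin{lemma}
\label{lem:gadget}
There exist disjoint sets $Y$ and $Z$ with $z:=|Z|\ge1$, a valuation $v\in\D$ supported on $Y\cup Z$, and a number $\gamma>0$ with $\gamma\ne z$, such that
\begin{enumerate}[label=(\roman*)]
\item $Y$ and $Y\cup Z$ are non-redundant, $v(Y)=|Y|$, and $v(Y\cup Z)=|Y|+\gamma$; and
\item $v(Y\cup Z')<|Y|+\gamma|Z'|/z$ for every nonempty proper subset $Z'$ of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $v\in\D$ and a non-redundant bundle $X$ with $v(X)\neq|X|$, with $X$ as small as possible, and restrict $v$ to~$X$.
Every non-redundant proper subset of $X$ is worth its size, so every proper subset of $X$ is worth at most its size.
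If $v(X)>|X|$, take $Y=\emptyset$, $Z=X$, and $\gamma=v(X)$.

If $v(X)<|X|$, let $Y$ be a non-redundant proper subset of $X$ of maximum value, and let $Z=X\setminus Y$ and $\gamma=v(X)-|Y|$.
Then $0<\gamma<z$.
No proper subset of $X$ is worth more than $Y$, so $v(Y\cup Z')=|Y|$ for every proper subset $Z'$ of~$Z$.
\end{proof}

As before, agents $3,\dots,n$ report the zero valuation.
Let $[K]=\{1,\dots,K\}$.
Consider pairwise disjoint \emph{blocks} $Z_t$ of size $z$ and \emph{bases} $Y_{i,t}$ of size $|Y|$, for $t\in[K]$ and $i\in\{1,2\}$.
A \emph{block valuation} of agent~$i$ is the sum of $\one_{E_i}$, where $E_i$ is a set of \emph{extra} goods outside the blocks and bases, and, for each $t\in[K]$, one of the following three valuations:
\begin{itemize}
\item a fixed copy of $v$ in which $Y$ and $Z$ are mapped to $Y_{i,t}$ and $Z_t$, in which case block $t$ has \emph{worth}~$\gamma$;
\item $\one_{Y_{i,t}\cup Z_t}$, in which case block $t$ has worth $z$;
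\item $\one_{Y_{i,t}}$, in which case block $t$ has worth $0$.
\end{itemize}
All block valuations belong to $\D$.
An agent's \emph{surplus} is her utility minus $K|Y|+|E_i|$.
By Lemma~\ref{lem:gadget}, if block $t$ has worth $\omega$ to agent~$i$, then the $t$-th summand assigns to any bundle $A_i$ a value of at most
\begin{equation}
\label{eq:upper}
|Y|+\omega\cdot|A_i\cap Z_t|/z.
\end{equation}
In particular, the two surpluses add up to at most the sum, over all blocks, of the larger of the two worths.

Let $H=\max\{\gamma,z\}$ and $L=\min\{\gamma,z\}$, so that $H>L>0$.
Given the extra goods and a set $I\subseteq[K]$, we use the following names for the block valuations of either agent:
\begin{itemize}
\item $U$ has worth $\gamma$ on every block;
\item $U_I$ has worth $\gamma$ on the blocks in $I$ and worth $0$ on the others;
\item $P_I$ has worth $H$ on the blocks in $I$ and worth $L$ on the others.
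\end{itemize}
A profile of two block valuations is \emph{regular} if $E_1\cap E_2=\emptyset$ and no block has worth $z$ to both agents or worth $0$ to both agents.
For a lottery and a set $I\subseteq[K]$, let $x_i(I)$ be the expected number of $t\in I$ such that agent~$i$ receives all of $Z_t$, and write $x_i=x_i([K])$.

\begin{lemma}
\label{lem:blocks}
Suppose that a rule has slack $\eta$.
The lottery that it chooses at a regular profile satisfies each of the following equations up to an error of $O(\eta)$, where the implied constant depends only on $v$.
\begin{enumerate}[label=(\alph*)]
\item Under any block valuation of agent $i$ with extra goods $E_i$ and worths $\omega_1,\dots,\omega_K$, whether or not it is the one she reported, her surplus equals $\sum_{t}\omega_t\, x_i(\{t\})$.
\item For each $I\subseteq[K]$ we have $x_1(I)+x_2(I)=|I|$, and $x_i(I)=0$ if agent~$i$ reported worth $0$ on all blocks in $I$.
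\item If agent $i$ reported $P_I$ and the other agent reported $U$, then $\min\{x_i([K]\setminus I),\,|I|-x_i(I)\}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a realized allocation, call an index $t$ \emph{clean} if each agent $i$ holds $Y_{i,t}$ and the whole of $Z_t$ is held by an agent to whom it has positive worth.
If $t$ is not clean, we reallocate its goods as follows.
Each agent $i$ receives $Y_{i,t}$.
If $Z_t$ has positive worth to only one agent, she receives it.
Otherwise, agent~$1$ receives it with probability $|A_1\cap Z_t|/z$, and agent~$2$ receives it with the remaining probability.
By \eqref{eq:upper}, neither agent loses.

We claim that some agent strictly gains.
If only one worth is positive, this follows from Lemma~\ref{lem:gadget}(i).
Suppose that both worths are positive and neither agent gains.
Then $Z_t\subseteq A_1\cup A_2$.
By regularity, one of the worths is $\gamma$, so by Lemma~\ref{lem:gadget}(ii) one agent holds all of $Z_t$.
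Since $Y$ and $Y\cup Z$ are non-redundant, both agents must also hold their bases.
Thus $t$ was clean, a contradiction.

There are only finitely many cases for a single index, so the total gain from each reallocation is at least a positive constant depending only on~$v$.
Returning a misplaced extra good to its owner yields a gain of $1$ and harms no one.
All of these gains together amount to at most $\eta$ in expectation.
Hence the expected number of unclean indices and misplaced extra goods is $O(\eta)$.
Parts (a) and (b) hold exactly when there are none, so they follow.

For (c), let $\beta$ be the stated minimum, computed after the reallocation; it differs from the original minimum by $O(\eta)$.
At this point, utilities depend only on the probability with which each agent receives each block.
Shift a total probability of $\beta$ of blocks outside $I$ from agent~$i$ to the other agent, and the same total of blocks in $I$ in the opposite direction.
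The other agent is indifferent, while agent~$i$ gains $\beta(H-L)$.
Therefore $\beta\le\eta/(H-L)$.
\end{proof}

We can now prove our main impossibility result.
The proof first uses minimal fairness to find a profile at which both agents receive many blocks, and then shows that no such profile can exist.

\begin{theorem}
\label{thm:linear}
Let $\D$ be a closed domain containing a valuation that is not a cardinality valuation, and let $\F$ be a minimally fair randomized rule on $\D$.
Then there exists $\varepsilon>0$ such that the slack of $\F$ on every sufficiently large set of goods $G$ is at least $\varepsilon|G|$.
\end{theorem}

\begin{proof}
Suppose not.
Then there is a sequence of sets $G$, with $m=|G|\to\infty$, on which the slack $\eta$ is $o(m)$.
Choose $\delta\in(0,1)$ such that $\varphi_\F(k)\ge\delta k$ for all large $k$, and let $q=|Y|+z$.
Let $K$ be the largest even integer such that $k:=\lceil 16qK/\delta\rceil$ satisfies $k+2K|Y|\le m$.
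Then $K=\Theta(m)$ and $\eta=o(K)$.
We write $\approx$, $\lesssim$, and $\gtrsim$ for relations that hold up to an additive $o(K)$ along the sequence, and assume throughout that $m$ is large.

\medskip
\noindent\textbf{Step 1: Choosing the blocks.}
Take disjoint sets $R,Y_1,Y_2\subseteq G$ with $|R|=k$ and $|Y_1|=|Y_2|=K|Y|$, and partition each $Y_i$ into $K$ bases.
Let $r_i$ denote the expected number of goods from $R$ that agent~$i$ receives.
At $(\one_R,\one_R)$ we have $r_1,r_2\ge\delta k$.
Whenever both agents are binary additive and approve all of $R$, we have $k-\eta\le r_1+r_2\le k$.

Let agent~$i$ change her report from $\one_R$ to $\one_{R\cup Y_i}$.
Each of these valuations can report the other, so $r_i$ rises by at most $\eta$ and falls by at most $|Y_i|+\eta$.
Consequently, the other agent's share falls by at most $2\eta$.
After both agents have made this change,
\[
r_1,r_2\ \ge\ \delta k-K|Y|-3\eta\ \ge\ \delta k-2qK\ \ge\ \tfrac78\,\delta k .
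\]

We use the lottery at $(\one_{R\cup Y_1},\one_{R\cup Y_2})$ to choose disjoint blocks $Z_1,\dots,Z_K\subseteq R$ one at a time, alternating between the two agents.
At any stage, at most $zK\le\delta k/16$ goods have been used.
Hence the random number $a$ of unused goods of $R$ held by the current agent has $\mathbb{E}[a]\ge\frac{13}{16}\delta k$.
By Jensen's inequality, a uniformly random set of $z$ unused goods of $R$ lies in her bundle with probability at least
\[
\mathbb{E}\left[\left(\frac{\max\{a-z,0\}}{k}\right)^{z}\right]\ \ge\ \left(\frac{13}{16}\,\delta-\frac zk\right)^{z}\ \ge\ \left(\frac\delta2\right)^{z}=:\theta .
\]
We take as the next block a set that attains this bound.
In the end, $x_1,x_2\ge\theta K/2$ at this profile.
Moreover, each agent~$i$ misses at most $\eta$ goods of $Y_i$ in expectation.

\medskip
\noindent\textbf{Step 2: Finding a balanced profile.}
Let $E=R\setminus(Z_1\cup\dots\cup Z_K)$, and write $U^{E'}$ for the valuation $U$ with extra goods $E'\subseteq E$.
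Note that $\one_{R\cup Y_1}$ is the block valuation with extra goods $E$ and worth $z$ on every block.

At $(\one_{R\cup Y_1},U^\emptyset)$, agent~$2$ could report $\one_{R\cup Y_2}$, which by Step~1 would give her a surplus $\gtrsim\gamma\theta K/2$.
This profile is regular, so Lemma~\ref{lem:blocks} gives $x_2\gtrsim\theta K/2$, and hence $x_1\lesssim(1-\theta/2)K$.
Since agent~$1$ could report $U^E$ instead, we also have $x_1\lesssim(1-\theta/2)K$ at $(U^E,U^\emptyset)$.
Symmetrically, $x_1\gtrsim\theta K/2$ at $(U^\emptyset,U^E)$.

Move from $(U^E,U^\emptyset)$ to $(U^\emptyset,U^E)$ by first deleting the extra goods of agent~$1$ one at a time, and then adding those of agent~$2$ one at a time.
All profiles along the way are regular.
In each step, the old and new valuations of the changing agent differ by at most $1$ on every bundle, and each can report the other, so her utility changes by at most $1+\eta$.
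By Lemma~\ref{lem:blocks}, $x_1$ changes by $O(1+\eta)=o(K)$ per step.
Hence some profile along the way satisfies $\theta K/4\le x_1\le(1-\theta/4)K$.

We keep the extra goods of this profile for the rest of the proof and denote the profile by $(U,U)$.
By symmetry, we may assume that $x_1\le x_2$ there.
Writing $\tau$ for this value of $x_1$, we have
\[
\theta K/4\ \le\ \tau\ \le\ K/2 .
\]

\medskip
\noindent\textbf{Step 3: Deriving a contradiction.}
Let $\sigma=\frac{H-L}{2(H+L)}$.
Let $J$ consist of the $\lceil(1+\sigma)\tau\rceil$ blocks that agent~$1$ is least likely to receive at $(U,U)$, and let $I=[K]\setminus J$.
Since $\tau\le K/2$,
\begin{equation}
\label{eq:sizes}
|I|\gtrsim\frac{1-\sigma}{2}\,K\qquad\text{and}\qquad |I|-\frac LH\,|J|\gtrsim\frac{H-L}{4H}\,K .
\end{equation}
All profiles below except $(P_I,P_I)$ are regular, and we use parts (a) and (b) of Lemma~\ref{lem:blocks} without further mention.
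We prove three claims.

\begin{description}
\item[Claim 1: At $(U,P_I)$, we have $x_2(I)\approx|I|$.]
Agent~$1$ with valuation $U$ could report $P_J$, so $x_1\lesssim\tau$ at $(P_J,U)$.
There, $|J|-x_1(J)\gtrsim\sigma\tau$, which is linear in $K$, so Lemma~\ref{lem:blocks}(c) gives $x_1(I)\approx0$.
Thus $x_2(I)\approx|I|$ and $x_2(J)\gtrsim\sigma\tau$ at $(P_J,U)$.

At $(P_J,P_I)$, agent~$2$ could report $U$, so her surplus is $\gtrsim H|I|+L\sigma\tau$.
The total surplus is at most $HK$, so the surplus of agent~$1$ is $\lesssim H|J|-L\sigma\tau$.
As agent~$1$ could report $U$, we get $H\,x_1(J)\lesssim H|J|-L\sigma\tau$ at $(U,P_I)$.
Hence $x_2(J)\gtrsim L\sigma\tau/H$ at $(U,P_I)$, and the claim follows from Lemma~\ref{lem:blocks}(c).

\item[Claim 2: At $(P_I,P_I)$, the surplus of agent~$1$ is $\lesssim L|J|$.]
At $(U,U_I)$, agent~$2$ could report $P_I$.
By Claim~1, we have $x_2(I)\approx|I|$ there, and so $x_1\lesssim|J|$.
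Since agent~$1$ could report $P_I$, we also have $x_1\lesssim|J|$ at $(P_I,U_I)$.
At the latter profile, $x_1(J)\approx|J|$ because the blocks in $J$ have worth $0$ to agent~$2$.
Therefore $x_1(I)\approx0$ and $x_2(I)\approx|I|$.

At $(P_I,P_I)$, agent~$2$ could report $U_I$, so her surplus is $\gtrsim H|I|$.
By \eqref{eq:upper}, the total surplus is at most $H|I|+L|J|$, which proves the claim.

\item[Claim 3: At $(P_I,U)$, we have $x_1(I)\lesssim L|J|/H$.]
At $(P_I,P_I)$, agent~$1$ could report $U_I$, so Claim~2 gives $x_1(I)\lesssim L|J|/H$ at $(U_I,P_I)$.
The blocks in $J$ have worth $0$ to agent~$1$ there, so $x_2\gtrsim K-L|J|/H$.
At $(U_I,U)$, agent~$2$ could report $P_I$, so the same bound on $x_2$ holds, and hence $x_1(I)\lesssim L|J|/H$.
Finally, at $(U_I,U)$, agent~$1$ could report $P_I$, which proves the claim.
\end{description}

By Claim~3 and \eqref{eq:sizes}, the quantity $|I|-x_1(I)$ is linear in $K$ at $(P_I,U)$.
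Lemma~\ref{lem:blocks}(c) then gives $x_1(J)\approx0$, so the surplus of agent~$1$ at this profile is $\lesssim L|J|\approx L(1+\sigma)\tau$.

However, agent~$1$ could report $U$.
By the choice of $J$ and \eqref{eq:sizes}, at $(U,U)$ we have $x_1(I)\ge\tau|I|/K\gtrsim(1-\sigma)\tau/2$.
This report would therefore give her a surplus $\gtrsim L\tau+(H-L)(1-\sigma)\tau/2$, for a gain of
\[
\gtrsim\ \left(\frac{(H-L)(1-\sigma)}{2}-L\sigma\right)\tau\ =\ \frac{H-L}{4}\,\tau .
\]
Since $\tau\ge\theta K/4$, this contradicts $\eta=o(K)$ and completes the proof.
\end{proof}

Together, Theorems~\ref{thm:leximin} and~\ref{thm:linear} give our second characterization.

\begin{corollary}
\label{cor:rand}
A closed domain $\D$ admits a randomized rule that is strategyproof, ex ante Pareto-optimal, and minimally fair if and only if every valuation in $\D$ is a cardinality valuation.
\end{corollary}

In particular, binary XOS valuations admit such a rule, but only with randomization.
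Binary subadditive valuations do not admit one.
Neither do additive valuations with values in $\{0,1,c\}$ for any $c>0$ other than~$1$, no matter how close $c$ is to~$1$.

\section{Resource- and Population-Monotonicity}
\label{sec:mono}

In this section, we show that the additional valuations made available by randomization are incompatible with monotonicity.
For population-monotonicity, a rule is defined for every finite set of agents, each of whom keeps her identity and weight across instances.

\begin{definition}[Resource- and population-monotonicity]
A rule is \emph{resource-monotone} if deleting a good, and restricting the valuations accordingly, never raises an agent's utility.
It is \emph{population-monotone} if adding an agent never raises the utility of an original agent.
\end{definition}

Say that a valuation $v$ has a \emph{latent good} if there are a set $S$ and distinct goods $b,c\notin S$ such that
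\begin{equation}
\label{eq:latent}
v(S+c)=v(S)\qquad\text{and}\qquad v(S+b+c)>v(S+b).
\end{equation}

\begin{lemma}
\label{lem:latent}
A cardinality valuation without a latent good is matroid-rank.
\end{lemma}

\begin{proof}
Without a latent good, a marginal that is zero on some set is zero on all of its supersets.
It follows that every subset of a non-redundant bundle is non-redundant.
Given $A$ and $g$, let $B\subseteq A+g$ be non-redundant with $v(B)=v(A+g)$.
Then $v(A)\ge v(B-g)\ge|B|-1=v(A+g)-1$.
As $v$ is integer-valued, its marginals are binary.
Binary marginals that never increase from $0$ to $1$ are non-increasing, so $v$ is submodular.
\end{proof}

The next result requires neither strategyproofness nor fairness.

\begin{theorem}
\label{thm:mono}
Let $\D$ be a closed domain containing a valuation with a latent good.
A randomized rule on $\D$ whose realized allocations are all Pareto-optimal is neither resource-monotone nor population-monotone.
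\end{theorem}

\begin{proof}
Take $v,S,b,c$ as in \eqref{eq:latent}, and restrict $v$ to $S+b+c$.
In the instances below, each agent with a copy of $v$ has her own copy of $S$, which no one else values.

For resource-monotonicity, let agent $i\in\{1,2\}$ have a copy of $v$ in which $b$ is mapped to a private good $b_i$ and $c$ to a good shared by the two agents.
Any other agents have the zero valuation.
If $b_2$ is deleted, then the shared good is useless to agent~$2$, and Pareto-optimality gives agent~$1$ the utility $v(S+b+c)$ with certainty.
The same holds for agent~$2$ if $b_1$ is deleted.
Resource-monotonicity would thus require both agents to reach $v(S+b+c)$ with certainty in the full instance.
This is impossible, since each of them would need the shared good.

For population-monotonicity, take six agents $(r,t)\in\{1,2\}\times\{1,2,3\}$.
Agent $(r,t)$ has a copy of $v$ in which $b$ and $c$ are mapped to $b_r$ and $c_t$.
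We keep all goods and vary the set of agents.
For $i=(r,t)$, let $\alpha_i$ be the probability that $i$ receives $b_r$ when only the three agents of row $r$ are present, and let $\beta_i$ be the probability that she receives $c_t$ when only the two agents of column $t$ are present.
Then $\sum_i\alpha_i\le2$ and $\sum_i\beta_i\le3$.
With $M=v(S+b+c)-v(S)$ and $M'=v(S+b+c)-v(S+b)$, both of which are positive, her utilities in these two instances are at most $v(S)+M\alpha_i$ and $v(S+b)+M'\beta_i$, respectively.

Let $j=(3-r,t)$, and consider the instance with the three agents of row $r$ together with~$j$.
Here, no one but $j$ values $b_{3-r}$.
By Pareto-optimality, the utility of $j$ is $v(S+b+c)$ when she holds $c_t$ and $v(S+b)$ otherwise.
Population-monotonicity therefore implies that she holds $c_t$ with probability at most~$\beta_j$.
Whenever she does not, agent~$i$ must hold both $b_r$ and $c_t$, since otherwise \eqref{eq:latent} would allow us to give $c_t$ to $j$ without harming~$i$.
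In that event, agent~$i$ has utility $v(S+b+c)$, and she always has at least $v(S)$.
Her expected utility is thus at least $v(S)+M(1-\beta_j)$, and population-monotonicity yields $\alpha_i+\beta_j\ge1$.
Summing over all six agents~$i$ gives $5\ge6$, a contradiction.
\end{proof}

Combining Corollary~\ref{cor:rand}, Lemma~\ref{lem:latent}, and Theorem~\ref{thm:mono} with Proposition~\ref{prop:ST}, we obtain our third characterization.

\begin{corollary}
\label{cor:mono}
A closed domain $\D$ admits a randomized rule that is strategyproof, ex ante Pareto-optimal, minimally fair, and resource-monotone if and only if every valuation in $\D$ is matroid-rank.
The same holds with population-monotonicity in place of resource-monotonicity.
\end{corollary}

\section{Conclusion}

We have identified the largest closed domains on which strategyproofness, Pareto-optimality, and fairness are compatible: the matroid-rank valuations for deterministic rules and the cardinality valuations for randomized rules.
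On these domains, group-strategyproofness and weight-monotonicity come at no further cost, whereas on any closed domain that reaches beyond them, even minimal fairness is unattainable.
Among the cardinality valuations, resource- and population-monotonicity each single out the matroid-rank ones.

Further positive results of this kind must therefore come from domains that are not closed, or from weaker requirements.
Known examples include lexicographic preferences \citep{HosseiniSiVa21} and, with randomization, additive valuations with two positive values \citep{BuTa24}; neither class contains the binary additive valuations.
In Appendix~\ref{app:restricted}, we observe that closure under renaming cannot be dropped either, by giving a rule for two agents with restricted additive valuations.
Whether such a rule exists for three or more agents is open.
It would also be interesting to know which ex post guarantees a strategyproof rule can offer under binary XOS valuations, and whether weighted leximin is essentially the only suitable rule for cardinality valuations.

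\appendix

\section{Restricted Additive Valuations}
\label{app:restricted}

Suppose that every good $g$ has a publicly known value $p(g)>0$.
A valuation is \emph{restricted additive} if it has the form $v(A)=\sum_{g\in A\cap R}p(g)$ for a privately known set $R$ of approved goods.
This domain is closed under restriction and disjoint sums, but not under renaming unless $p$ is constant.
\citet{SuksompongTe23} showed that maximum Nash welfare is manipulable under restricted additive valuations.
For two agents, the following deterministic version of the \textsc{Balanced Like} mechanism of \citet{AleksandrovAzGa15} avoids this problem.

Process the goods in a fixed order of non-increasing value.
Discard a good that neither agent approves, and give a good with a single approver to that agent.
Give a good that both approve to the agent who currently holds fewer goods, breaking ties in favor of agent~$1$.

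\begin{proposition}
For two agents with restricted additive valuations, this rule is strategyproof, Pareto-optimal, and EF1.
\end{proposition}

\begin{proof}
The rule maximizes the sum of utilities, so it is Pareto-optimal.
Let $\{i,j\}=\{1,2\}$.
Whenever $j$ receives a good that $i$ approves, $j$ holds at most as many goods as~$i$.
Hence, for $r\ge2$, the $r$-th such good comes after the $(r-1)$-th good of~$i$ and is worth no more.
Removing the first such good therefore eliminates the envy of~$i$, so the rule is EF1.

For strategyproofness, it suffices to show that in every prefix of the order, a misreport gives agent~$i$ no more truly approved goods than the truth does.
Suppose that this first fails at a good~$g$.
Then $i$ holds the same number $\ell$ of truly approved goods in both runs before $g$, both agents truly approve~$g$, and $i$ receives $g$ only under the misreport.
Let $e$ be the number of earlier goods that $i$ truly approves and $j$ does not.
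Under the truth, $i$ holds exactly $\ell$ goods before $g$, of which exactly $\ell-e$ are approved by~$j$.
Under the misreport, she holds at least $\ell$ goods, of which at least $\ell-e$ are approved by~$j$.
In both runs, $j$ holds precisely those earlier goods that she approves and $i$ does not hold.
Thus, under the misreport, $i$ holds at least as many goods as under the truth, and $j$ holds at most as many.
So $g$ goes to $j$ under the misreport as well, a contradiction.
\end{proof}

\end{document}
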